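# A short proof that the nil radical of a ℤ-graded ring is homogeneous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smoktunowicz proved that the largest nil ideal of a ℤ-graded ring is homogeneous. We give a short proof from the definitions. On the shortest elements of an ideal, taking the leading term extends to a bimodule homomorphism, and such a homomorphism sends nilpotent elements to nilpotent elements. No prime ideals or commutation identities are needed, and the argument also applies to nonassociative rings.

## 1. Introduction

Rings need not have an identity, and they are associative except in Section 3. The *nil radical* of a ring is its largest nil ideal. If $R=\bigoplus_j R_j$ is graded, we write $a_j$ for the component of $a\in R$ in $R_j$. An ideal is *homogeneous* if it is generated by homogeneous elements or, equivalently, additively spanned by them.

**Theorem 1** (Smoktunowicz [7]). *The nil radical of a ℤ-graded ring is homogeneous.*

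This is the analogue of Bergman's theorem on the Jacobson radical [1].

### Previous proofs

Smoktunowicz first factors out the largest homogeneous nil ideal. She then considers a shortest nonzero element $a$ of the nil radical, with leading term $b$, and proves that $arb=bra$ for all $r$. This identity lets her compare powers of $\sum p_i b q_i$ with powers of the nilpotent element $\sum p_i a q_i$, at the cost of introducing extra factors. She removes those factors using the homogeneity of the prime radical, repeated appeals to semiprimeness, and a computation with annihilators.

The simplest earlier proof I know is due to Mazurek, Nielsen and Ziembowski [6]; I follow the account of it in Madill [4, Proposition 3.1]. It covers gradings by commutative cancellative torsion-free semigroups, and Madill adapts it to torsion-free nilpotent groups. It uses the same identity and the same comparison of powers. It then removes the extra factors by two outside results:

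- Minimal prime ideals of such graded rings are homogeneous (Jespers, Krempa and Puczyłowski [2]).
- The intersection of the minimal prime ideals is nil.

Madill's preprint also states the theorem for two-unique-product semigroups, with a different and longer argument. That argument appears incomplete: in the second case of its Lemma 4.1, deleting $b_{e_\ell}$ requires $a_1^Nb_{e_\ell}=0$, but only $a_1^Nab_{e_\ell}=0$ is shown. I also recall later work of Hong, Kim, Madill, Nielsen and Ziembowski on the homogeneity of radicals defined by nilpotence conditions. I have not been able to consult it, so it is not part of this comparison.

### What is new

We keep Smoktunowicz's initial reduction and her use of shortest elements. The new point is that minimality alone makes the passage from shortest elements to their leading terms a *well-defined bimodule homomorphism*. This map can be applied directly to an equation $y^d=0$, so no extra factors ever appear.

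As a result, the identity $arb=bra$, the computation with products of ideals, and both results on prime ideals all drop out. The proof cites no theorem and does not use Zorn's lemma. Bimodule maps defined on ideals are familiar from Martindale's extended centroid of a prime ring [5], but here no primeness is needed.

Section 2 contains the whole proof. Section 3 shows that the same argument handles all torsion-free abelian grading groups, even without associativity.

## 2. The proof

**Lemma.** *A ℤ-graded ring $R$ with a nonzero nil ideal $I$ has a nonzero homogeneous nil ideal.*

*Proof.* Take the least $n\ge 0$ for which the additive groups
$$A_j=I\cap(R_{j-n}+\dots+R_j),\qquad j\in\mathbb Z,$$
are not all zero. By minimality of $n$, every nonzero $a\in A_j$ has $a_j\ne0$. Hence the sum $A=\sum_j A_j$ is direct: in a sum of nonzero elements from distinct $A_j$, nothing can cancel the leading term of the one with largest $j$. So there is an additive map
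$$\varphi\colon A\to R,\qquad \varphi(a)=a_j\quad\text{for } a\in A_j .$$

If $r\in R_i$ and $a\in A_j$, then $ra$ and $ar$ lie in $A_{i+j}$, and their components of degree $i+j$ are $ra_j$ and $a_jr$. By additivity, $A$ is an ideal and
$$\varphi(ry)=r\varphi(y),\qquad \varphi(yr)=\varphi(y)r\qquad(r\in R,\ y\in A).\tag{1}$$
Thus $\varphi(A)=\sum_j\varphi(A_j)$ is a nonzero homogeneous ideal.

Let $x=\varphi(y)$ be any element of this ideal. Since $y\in I$, we have $y^d=0$ for some $d\geq 1$. By (1), each application of $\varphi$ turns one factor $y$ into $x$:
$$y^d\ \longmapsto\ xy^{d-1}\ \longmapsto\ x^2y^{d-2}\ \longmapsto\ \cdots\ \longmapsto\ x^d .$$
Every term before the last has a factor $y$, so it lies in the domain $A$. The first term is zero, and therefore $x^d=0$. ∎

*Proof of Theorem 1.* Let $N$ be the nil radical of $R$, and let $M=\bigoplus_j(N\cap R_j)$, the largest homogeneous nil ideal. If $N\ne M$, then $N/M$ is a nonzero nil ideal of the graded ring $R/M$. By the Lemma, $R/M$ has a nonzero homogeneous nil ideal $H/M$. Then $H$ is homogeneous and nil, because $M$ and $H/M$ are. This contradicts the maximality of $M$, so $N=M$. ∎

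## 3. Other groups, and nonassociative rings

This section is not needed for Theorem 1.

In a ring that is not necessarily associative, call an element *nilpotent* if some product of copies of it, with some bracketing, is zero. For power-associative rings this is the usual notion.

If $M$ and $H/M$ are nil, then so is $H$. Indeed, for $h\in H$, some product $m$ of copies of $h$ lies in $M$, and some product of copies of $m$ is zero. Since $(I+J)/J\cong I/(I\cap J)$, the sum of two nil ideals is nil. Hence the sum of all nil ideals is nil, and we again call it the nil radical.

**Theorem 2.** *Let $G$ be a torsion-free abelian group, and let $R$ be a $G$-graded ring, not necessarily associative. Then the nil radical of $R$ is homogeneous.*

For associative rings this is known: see [7] for free abelian $G$ and [6] in general.

*Proof.* The deduction of Theorem 1 from the Lemma applies unchanged, so it suffices to prove the Lemma in this setting. Every torsion-free abelian group has a translation-invariant total order (Levi [3]). Fix one on $G$.

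Let $I\neq 0$ be a nil ideal, and choose a nonzero element of $I$ with the fewest nonzero components. Let $S$ be the set of degrees of those components, translated so that $\max S=0$. Put
$$A_g=I\cap\bigoplus_{s\in S}R_{g+s},\qquad g\in G .$$
These groups are not all zero. A nonzero $a\in A_g$ has no component of degree above $g$. It has $a_g\ne0$, since otherwise it would have fewer than $|S|$ nonzero components. So the sum $A=\sum_gA_g$ is direct, and we can define an additive map $\varphi\colon A\to R$ by $\varphi(a)=a_g$ for $a\in A_g$.

As $G$ is abelian, multiplication by $R_h$ on either side sends $A_g$ into $A_{g+h}$. As before, it follows that $A$ is an ideal, that (1) holds, and that $\varphi(A)$ is a nonzero homogeneous ideal. None of this uses associativity.

Now let $x=\varphi(y)$ with $y\in A$. Consider any bracketed product of elements of $R$ with one marked factor equal to $y$. It is obtained from that factor by successive left and right multiplications. It therefore lies in $A$, and by (1), applying $\varphi$ replaces the marked factor by $x$.

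Start with a product of copies of $y$ that is zero, and replace its factors one at a time in this way. The result is a product of copies of $x$ that is zero. Thus $\varphi(A)$ is nil. ∎

**Remark.** Torsion-freeness is used only to make the sum $\sum_g A_g$ direct, and it cannot be dropped. The group algebra $\mathbb F_p[C_p]$, graded by the cyclic group $C_p$, has a nonzero nil radical, while all its nonzero homogeneous elements are units.
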